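\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Separability and second-countability via cell decomposition]{O-minimal separability and second-countability via cell decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of And\'ujar Guerrero's theorem that, for topological spaces definable in o-minimal expansions of $(\R,<)$, separability and second-countability are equivalent to their definable versions, and so are first-order properties. Both equivalences follow from one dichotomy for definable families of sets, which is read off from a cell decomposition and decides whether such a family has a countable transversal.
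\end{abstract}

\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C64 (Primary); 54D65, 54D70 (Secondary).}

\section{Introduction}

In this paper we simplify the proof that separability and second-countability are first-order properties in o-minimal expansions of the real line.

Walsberg~\cite{walsberg} introduced a definable notion of separability for metric spaces, and showed that it agrees with the classical one in o-minimal expansions of the real field. For general definable topologies in o-minimal expansions of $(\R,<)$, And\'ujar Guerrero, Thomas and Walsberg~\cite{atw} proved first-countability, and And\'ujar Guerrero and Thomas~\cite{one-dim} characterized separability in dimension one. And\'ujar Guerrero~\cite[Theorems 4.7 and 4.11]{AG} then showed, in all dimensions and with no separation axioms, that definable separability is equivalent to separability and to the countable chain condition, and that definable second-countability is equivalent to second-countability. We reprove these results in the same generality (Theorems~\ref{thm:sep} and~\ref{thm:2c}).

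The only previous proofs of the general statements that we know of are those in~\cite{AG}, where the two properties are treated separately. For separability, one constructs dense open subsets of controlled dimension, uniformly in parameters, and feeds them into an induction on the dimension of the space. This also requires reindexing infinite definable families without elimination of imaginaries. For second-countability, one develops a relative version of the property for subsets, and shrinks the subset and the basis in an induction on the sum of their dimensions.

We need none of these steps. Our starting point is that each property asks for a countable set meeting all members of a definable family: the non-empty basic open sets $U_b$ in the first case, and the sets $\{c : x\in U_c\subseteq U_b\}$ in the second. Cell decomposition shows that every definable family of non-empty sets is \emph{thick} or has a \emph{thin} subfamily (Lemma~\ref{lem:dichotomy}). Over $\R$, a thick family has a countable transversal because cells are separable, and a thin one has none by the Baire category theorem. It then remains to turn a thin family of open sets into a disjoint one (Lemma~\ref{lem:disjoint}), and to glue finitely many pieces of a basis (Proposition~\ref{prop:2c}).

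We assume no result of~\cite{AG}, but several of our steps adapt ideas from it, and we identify these where they occur. The simplification comes from the dichotomy and the reduction of both theorems to it. For related work on definable families with common points see~\cite[Section 3]{atw}, and for finite transversals consisting of types see~\cite{transversals}.

Section~\ref{sec:prelim} contains the o-minimal background and the dichotomy. In Section~\ref{sec:top} we recall the topological definitions and relate them to thickness. In Section~\ref{sec:main} we deduce the two theorems, and afterwards recover definability in families. Section~\ref{sec:metric} gives an application to metric spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and terminology}

Let $\Mm=(M,<,\ldots)$ be an o-minimal expansion of a dense linear order without endpoints. Definability allows parameters. Topological terms refer to the Euclidean topology (the order topology and its powers) unless another topology is indicated. Intervals are open and non-empty, a \emph{box} is a product of intervals, and $M^0$ is a point. A set $A$ \emph{has interior in} $C$ if it contains a non-empty relatively open subset of $C$.

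A family $\Aa=\{A_g : g\in G\}$ of subsets of $M^n$ is \emph{definable} if $G\subseteq M^m$ and $\{(x,g) : g\in G,\ x\in A_g\}$ are definable. Different indices may give the same set. When we call a family infinite or pairwise disjoint, we refer to its distinct members. A \emph{transversal} of $\Aa$ is a set that meets every member of $\Aa$.

\subsection{O-minimal preliminaries}

We use the following standard material. Recall that a cell in $M^m$ has \emph{indices} $i_1,\ldots,i_m\in\{0,1\}$. The index $i_j$ is $0$ if the $j$-th step of its construction takes the graph of a continuous function, and $1$ if it takes the band between two continuous functions (possibly $\pm\infty$).

\begin{fact}[\cite{dries}, Chapters 3 and 4]\label{fact}
\leavevmode
\begin{enumerate}[(1)]
\item\label{f:cells} Each definable set is a finite disjoint union of cells, and cells are definably connected.
\item\label{f:nonopen} A cell in $M^m$ is open if all its indices are $1$. Otherwise it is nowhere dense, and deleting a coordinate of index $0$ maps it injectively into $M^{m-1}$. In particular, definable sets with empty interior are nowhere dense.
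\item\label{f:fibers} Let $T\subseteq M^n\times M^m$ be a cell. Its projection $C\subseteq M^n$ is a cell, and for $x\in C$ the fiber $T_x$ is a cell whose indices are the last $m$ indices of $T$. If these are all $1$, then $T$ is open in $C\times M^m$.
\item\label{f:uf} The finite members of a definable family have bounded size.
\item\label{f:dim} A definable subset of a cell $C$ has interior in $C$ if and only if it has dimension $\dim C$. The dimension of a finite union is the maximum of the dimensions, and that of a product is their sum. If $P\neq\emptyset$ and $S\subseteq P\times M^m$ are definable and $\dim S_p\geq d$ for all $p\in P$, then $\dim S\geq\dim P+d$. The same holds with $\leq$ in place of $\geq$.
\end{enumerate}
\end{fact}

The last sentence of~\ref{f:fibers} holds because a band between continuous functions on a set $D$ is open in $D\times M$.

\begin{definition}
Let $\Aa=\{A_g : g\in G\}$ be a definable family of non-empty subsets of $M^n$.
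\begin{enumerate}[(1)]
\item $\Aa$ is \emph{thick} if there are finitely many cells $C_1,\ldots,C_r\subseteq\bigcup\Aa$ such that every member of $\Aa$ has interior in some $C_i$.
\item $\Aa$ is \emph{thin} if $G$ is a box in some $M^m$, $m\geq 1$, and for every $x\in M^n$ the set $\{g\in G : x\in A_g\}$ has empty interior.
\end{enumerate}
A \emph{thin subfamily} of $\Aa$ is a thin definable family, with any indexing, whose members belong to $\Aa$.
\end{definition}

The next lemma is our main tool.

\begin{lemma}\label{lem:dichotomy}
Every definable family of non-empty sets is thick or has a thin subfamily.
\end{lemma}
\begin{proof}
Let the family be $\Aa=\{A_g : g\in G\}$, with $A_g\subseteq M^n$ and $G\subseteq M^m$. We use induction on $m$. If $m=0$ then $\Aa$ has at most one member, and any point of that member is a cell witnessing thickness.

Let $m\geq 1$, and partition $\{(x,g) : g\in G,\ x\in A_g\}$ into cells. Let $T_1,\ldots,T_r$ be those cells whose last $m$ indices are all $1$, and let $C_i\subseteq\bigcup\Aa$ be the projection of $T_i$ to $M^n$. Since $T_i$ is open in $C_i\times M^m$, for each $g\in G$ the set
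\[
\{x : (x,g)\in T_i\}\subseteq A_g
\]
is open in $C_i$. Let $H$ be the definable set of $g\in G$ for which these $r$ sets are all empty. For $g\in G\setminus H$, the set $A_g$ then has interior in some $C_i$.

For any $x$, the set $\{g\in H : x\in A_g\}$ is covered by the fibers over $x$ of the remaining cells. These fibers are nowhere dense, so the set has empty interior. Hence, if $H$ contains a box, restricting the indices to that box gives a thin subfamily.

Otherwise $H$ is a finite union of non-open cells. Each is in definable bijection with a subset of $M^{m-1}$, so the induction hypothesis applies to the subfamily that it indexes. Either one of these subfamilies has a thin subfamily, or all of them are thick. In the latter case their witnessing cells, together with $C_1,\ldots,C_r$, show that $\Aa$ is thick.
\end{proof}

\begin{lemma}\label{lem:transversal}
Suppose that $\Mm$ expands $(\R,<)$. A definable family of non-empty sets has a countable transversal if and only if it is thick.
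\end{lemma}
\begin{proof}
If $C_1,\ldots,C_r$ witness thickness, choose a countable dense subset of each $C_i$. Their union is a transversal. If the family is not thick, it has a thin subfamily $\{A_h : h\in H\}$. A countable transversal $D$ would then cover the box $H$ by the nowhere dense sets $\{h\in H : x\in A_h\}$, $x\in D$, contradicting the Baire category theorem.
\end{proof}

\section{Topological definitions and basic results}\label{sec:top}

In this section we recall the definitions from~\cite{AG} and express them in terms of thickness. Here $\Mm$ is any o-minimal structure.

\begin{definition}\label{dfn:top}
A topological space $(X,\tau)$ with $X\subseteq M^n$ is \emph{definable} if some definable family is a basis for $\tau$. Such a space is
\begin{enumerate}[(1)]
\item \emph{definably separable} if every definable family of pairwise disjoint $\tau$-open sets is finite;
\item \emph{definably second-countable} if it has a definable basis $\{U_b : b\in B\}$, called a \emph{witness}, such that
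\[
\dim\{c\in B : x\in U_c\subseteq U_b\}=\dim B\quad\text{whenever } b\in B \text{ and } x\in U_b.
\]
\end{enumerate}
\end{definition}

Fix a definable topological space $(X,\tau)$ for the rest of the section.

We begin with separability. In the next proof, the removal of one parameter at a time and the openness of the sets $W_h$ come from~\cite[Lemma 4.1 and Claim 4.2]{AG}. The last paragraph is a classical device for point-finite families in ccc spaces (compare~\cite{rosenthal}), and a variant of it also appears in that lemma.

\begin{lemma}\label{lem:disjoint}
Suppose that there is a thin family of $\tau$-open sets. Then there is a definable family $\{V_s : s\in F\}$ of non-empty $\tau$-open sets such that $F$ is infinite and $V_s\cap V_{s'}=\emptyset$ whenever $s\neq s'$.
\end{lemma}
\begin{proof}
Choose a thin family $\{U_g : g\in G\}$ of $\tau$-open sets, $G\subseteq M^m$, with $m$ least. Write $G=H\times I$, where $H\subseteq M^{m-1}$ and $I$ is an interval. For $h\in H$ let
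\[
W_h=\{x\in X : x\in U_{h,t}\text{ for infinitely many }t\in I\}.
\]
By Fact~\ref{fact}\ref{f:uf}, there is an $N\geq 1$, independent of $h$, such that ``infinitely many'' may be replaced by ``at least $N$''. So the sets $W_h$ form a definable family. They are $\tau$-open, being unions of $N$-fold intersections of $\tau$-open sets.

We claim that some $W_h$ is empty. For $m=1$ this is immediate from thinness. Let $m\geq 2$. For each $x$, the set $\{h\in H : x\in W_h\}$ has empty interior, since otherwise $\{g\in G : x\in U_g\}$ would have dimension $m$ by Fact~\ref{fact}\ref{f:dim}. If no $W_h$ were empty, $\{W_h : h\in H\}$ would therefore be thin, contradicting the choice of $m$.

Fix $h$ with $W_h=\emptyset$. For each cofinite $J\subseteq I$ let
\[
k(J)=\max_{x\in X}\,\bigl|\{t\in J : x\in U_{h,t}\}\bigr|,
\]
so that $1\leq k(J)<N$. Choose $J$ with $k=k(J)$ least. For each strictly increasing tuple $s\in J^k$ put $V_s=U_{h,s_1}\cap\cdots\cap U_{h,s_k}$. Distinct tuples have at least $k+1$ different coordinates between them, so they give disjoint sets. The definable set $F=\{s : V_s\neq\emptyset\}$ is infinite: otherwise, deleting from $J$ all coordinates of tuples in $F$ would leave a cofinite set $J'$ with $k(J')<k$.
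\end{proof}

\begin{proposition}\label{prop:sep}
Let $\Bb$ be a definable basis for $\tau$ consisting of non-empty sets. Then $(X,\tau)$ is definably separable if and only if $\Bb$ is thick.
\end{proposition}
\begin{proof}
If $\Bb$ is not thick, then $(X,\tau)$ is not definably separable, by Lemmas~\ref{lem:dichotomy} and~\ref{lem:disjoint}.

Suppose that $C_1,\ldots,C_r$ witness that $\Bb$ is thick, and let $\Vv$ be a definable family of pairwise disjoint $\tau$-open sets. Each non-empty $V\in\Vv$ contains a member of $\Bb$, and so has interior in some $C_i$. For fixed $i$ only finitely many $V$ do so, by a standard argument (compare~\cite{pillay}). Namely, the interiors in $C_i$ of the sets $V\cap C_i$ partition a definable set $O$ into definable relatively open pieces. The set $O$ is a finite union of cells, and each cell, being definably connected, lies in a single piece. Hence $\Vv$ is finite.
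\end{proof}

We turn to second-countability. Given a definable basis $\Bb=\{U_b : b\in B\}$, put
\[
N(x,b)=\{c\in B : x\in U_c\subseteq U_b\},\qquad \Nn(\Bb)=\{N(x,b) : b\in B,\ x\in U_b\}.
\]
This is a definable family, and its members are non-empty because $b\in N(x,b)$. The gluing in the next proof is a variant of the disjoint union in~\cite[Section 2.1 and Lemma 3.9]{AG}.

\begin{proposition}\label{prop:2c}
The space $(X,\tau)$ is definably second-countable if and only if $\Nn(\Bb)$ is thick for some definable basis $\Bb$.
\end{proposition}
\begin{proof}
We may assume that $X\neq\emptyset$. Let $\Bb=\{U_b : b\in B\}$ be a witness, and partition $\bigcup\Nn(\Bb)\subseteq B$ into cells. Each $N(x,b)$ meets one of these cells in a set of dimension $\dim B$, and so has interior in that cell. Thus $\Nn(\Bb)$ is thick.

Conversely, let $\Bb=\{U_b : b\in B\}$ be a definable basis, and let $C_1,\ldots,C_r\subseteq B$ witness that $\Nn(\Bb)$ is thick. Choose pairwise disjoint intervals $I_1,\ldots,I_r$ and put
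\[
E=C_1\times\cdots\times C_r\times(I_1\cup\cdots\cup I_r).
\]
For $e=(c_1,\ldots,c_r,t)\in E$ with $t\in I_i$, let $V_e=U_{c_i}$. Given a $\tau$-open set $V$ and $x\in V$, pick $b$ with $x\in U_b\subseteq V$. For some $i$, the interior $O$ of $N(x,b)\cap C_i$ in $C_i$ is non-empty. Then $x\in V_e\subseteq V$ for all $e$ in
\[
C_1\times\cdots\times C_{i-1}\times O\times C_{i+1}\times\cdots\times C_r\times I_i,
\]
which has dimension $\dim E$. So $\{V_e : e\in E\}$ is a basis. Taking $V$ to be one of its members shows that it is a witness.
\end{proof}

\begin{example}
The Sorgenfrey topology on $M$ has the basis $\Bb$ of sets $U_{(u,v)}=[u,v)$, $u<v$. The single cell $M$ shows that $\Bb$ is thick. On the other hand, for fixed $v$ the sets $N(u,(u,v))=\{u\}\times(u,v]$, $u<v$, are pairwise disjoint, and so form a thin subfamily of $\Nn(\Bb)$.
\end{example}

\section{Equivalence with the classical properties}\label{sec:main}

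We can now prove the two main theorems. Recall that a space has the \emph{countable chain condition} (ccc) if every family of pairwise disjoint open sets is countable.

\begin{theorem}\label{thm:sep}
For a topological space $(X,\tau)$ definable in an o-minimal expansion of $(\R,<)$, the following are equivalent.
\begin{enumerate}[(1)]
\item\label{s1} $(X,\tau)$ is definably separable.
\item\label{s2} $(X,\tau)$ is separable.
\item\label{s3} $(X,\tau)$ has the ccc.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a definable basis $\Bb$ consisting of non-empty sets. By Proposition~\ref{prop:sep}, \ref{s1} holds exactly when $\Bb$ is thick. A transversal of $\Bb$ is the same as a set whose intersection with $X$ is $\tau$-dense, so \ref{s1}$\Leftrightarrow$\ref{s2} by Lemma~\ref{lem:transversal}. The implication \ref{s2}$\Rightarrow$\ref{s3} holds in every space.

If $\Bb$ is not thick, then Lemmas~\ref{lem:dichotomy} and~\ref{lem:disjoint} give non-empty $\tau$-open sets $V_s$, disjoint for distinct $s$, indexed by an infinite definable set $F$. Some coordinate projection of $F$ contains an interval, so $F$ is uncountable and \ref{s3} fails. Thus \ref{s3}$\Rightarrow$\ref{s1}.
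\end{proof}

The next proof uses the classical fact that every basis of a second-countable space contains a countable one, as does~\cite[Lemma 4.9]{AG}. Our two directions of Lemma~\ref{lem:transversal} play the roles of~\cite[Lemmas 4.8 and 4.10]{AG}.

\begin{theorem}\label{thm:2c}
A topological space definable in an o-minimal expansion of $(\R,<)$ is definably second-countable if and only if it is second-countable.
\end{theorem}
\begin{proof}
Let $\Bb=\{U_b : b\in B\}$ be any definable basis. By Lemma~\ref{lem:transversal} and Proposition~\ref{prop:2c}, it suffices to show that $\Nn(\Bb)$ has a countable transversal if and only if the space is second-countable.

If $D$ is a countable transversal, then $\{U_c : c\in D\cap B\}$ is a countable basis. Conversely, let $\{O_j : j<\omega\}$ be a basis. For each pair $(j,k)$ choose, if possible, one $c\in B$ with $O_j\subseteq U_c\subseteq O_k$, and let $D$ be the set of chosen indices. Given $x\in U_b$, we find successively $k$, $c$ and $j$ with $x\in O_j\subseteq U_c\subseteq O_k\subseteq U_b$. The index chosen for $(j,k)$ then lies in $N(x,b)$. So $D$ is a countable transversal.
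\end{proof}

This completes the proof of the main results. We next recover the fact that both properties are definable in families~\cite[Proposition 4.14]{AG}, in an arbitrary o-minimal structure. For this we need to know that Proposition~\ref{prop:2c} is independent of the basis. The dimension count below is adapted from~\cite[Lemma 4.12]{AG}.

\begin{lemma}\label{lem:any-basis}
If $(X,\tau)$ is definably second-countable and $\Bb=\{U_b : b\in B\}$ is any definable basis, then $\Nn(\Bb)$ has no thin subfamily.
\end{lemma}
\begin{proof}
Let $\{V_e : e\in E\}$ be a witness and $d=\dim E$. Whenever $x\in U_c$, the set $\{e : x\in V_e\subseteq U_c\}$ has dimension $d$, since $U_c$ contains some $V_{e'}\ni x$. Suppose that $\{A_h : h\in H\}$ is a thin subfamily of $\Nn(\Bb)$, with $H\subseteq M^m$. Put
\[
L(e,e')=\{c\in B : V_e\subseteq U_c\subseteq V_{e'}\},\qquad
S=\{(e,e',h) : \emptyset\neq L(e,e')\subseteq A_h\}.
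\]
The fiber of $S$ over any $(e,e')\in E^2$ has empty interior by thinness, so $\dim S<2d+m$.

Now fix $h\in H$, say $A_h=N(x,b)$. The indices $e'$ with $x\in V_{e'}\subseteq U_b$ form a set of dimension $d$. For each of them pick $c$ with $x\in U_c\subseteq V_{e'}$. The indices $e$ with $x\in V_e\subseteq U_c$ again form a set of dimension $d$, and they satisfy $c\in L(e,e')\subseteq N(x,b)$. So the fiber of $S$ over every $h\in H$ has dimension $2d$. This gives $\dim S=2d+m$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:families}
Let $(X_z,\tau_z)$, $z\in Z$, be topological spaces with bases $\Bb_z$ that are definable uniformly in $z$, where $Z$ is definable. The set of $z$ for which $(X_z,\tau_z)$ is definably separable, and the set of $z$ for which it is definably second-countable, are definable over the same parameters as the family.
\end{proposition}
\begin{proof}
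Let $\Aa_z$ be $\Bb_z\setminus\{\emptyset\}$ in the first case and $\Nn(\Bb_z)$ in the second. If $\Aa_z$ is thick, the property in question holds (Propositions~\ref{prop:sep} and~\ref{prop:2c}). If $\Aa_z$ has a thin subfamily, it fails (Lemmas~\ref{lem:disjoint} and~\ref{lem:any-basis}). By Lemma~\ref{lem:dichotomy}, exactly one of these cases occurs for each $z$. The same is true in every elementary extension of $\Mm$, since these are o-minimal.

Given finitely many formulas, the statement that some instances of them define cells witnessing the thickness of $\Aa_z$ is expressed by a formula $\theta(z)$. Given one formula, the statement that some instance of it defines a thin subfamily of $\Aa_z$ is expressed by a formula $\eta(z)$. All these $\theta$ and $\eta$ use only the parameters of the family. By compactness, finitely many of them cover $Z$. The disjunction of the formulas $\theta$ in this finite list defines the required subset of $Z$.
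\end{proof}

\section{Definable metric spaces}\label{sec:metric}

Thickness also gives a quick proof of~\cite[Lemma 5.7]{AG}, the main step in showing that the two properties coincide for metric spaces. Let $\Mm$ expand an ordered group, which by o-minimality is abelian and divisible. A \emph{definable metric space} is a definable set $X$ with a definable metric $\rho:X^2\to M^{\geq 0}$. Its topology has the basis $\Bb$ of balls $U_{(y,s)}=\{x\in X : \rho(x,y)<s\}$, indexed by $X\times M^{>0}$.

\begin{proposition}
Every definably separable definable metric space is definably second-countable.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:sep}, some cells $C_1,\ldots,C_r\subseteq X$ witness that $\Bb$ is thick. Given $x\in U_b$, choose $\varepsilon>0$ with $U_{(x,3\varepsilon)}\subseteq U_b$. The ball $U_{(x,\varepsilon)}$ contains a non-empty relatively open subset $O$ of some $C_i$. By the triangle inequality, $O\times(\varepsilon,2\varepsilon)\subseteq N(x,b)$. So the cells $C_i\times M^{>0}$ witness that $\Nn(\Bb)$ is thick, and Proposition~\ref{prop:2c} applies.
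\end{proof}

\end{document}
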